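\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\face}[2]{\sigma^{(#1)}(#2)}
\newcommand{\pface}[2]{P^{(#1)}(#2)}
\newcommand{\bary}[1]{\mathrm{sd}(#1)}

\begin{document}

\title{The sharp topological product Tverberg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal bound in the topological product Tverberg theorem of Holmsen, McCourt, McGinnis, and Zerbib, for every prime power number of parts, every dimension, and arrays of every shape. For example, arrange the vertices of a simplex in a $10\times 10$ array. Under any continuous map to $\R^3$, the rows or the columns can be split into five groups spanning faces whose images have a common point. This fails for a $9\times 9$ array. The proof combines a new product theorem for maps to polyhedra with an explicit construction.
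\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Write $\Delta(n)$ for the simplex with $n$ vertices. According to the topological Tverberg theorem, if $p$ is a prime power and $n>(d+1)(p-1)$, then every continuous map $\Delta(n)\to\R^d$ sends points from $p$ pairwise disjoint faces to the same point. Tverberg \cite{Tve} proved this for affine maps and all $p$. The continuous case is due to B\'ar\'any, Shlosman, and Sz\H{u}cs \cite{BSS} for primes, and to \"Ozaydin \cite{Oz} and Volovikov \cite{Vol} for prime powers. Frick \cite{F}, building on work of Mabillard and Wagner \cite{MW}, showed that the assumption on $p$ cannot be dropped.

In the product version, the vertices form an $m$-dimensional array of side $n$, and the $p$ faces must come from partitioning the slices of the array in one of its $m$ directions. Holmsen, McCourt, McGinnis, and Zerbib \cite[Theorem 1]{HMMZ} proved that, for a prime power $p$, it suffices to take
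\begin{equation}\label{eq:old}
n=\Big\lceil \Big(\frac dm+1\Big)(p-1)+\frac1m\Big\rceil .
\end{equation}
The affine case had been obtained by Dobbins, Holmsen, and Lee \cite{DHL}, who observed that \eqref{eq:old} is optimal when $m$ divides $d$. When $m>d$, the recent overlap-Helly theorem of Holmsen and Hubard \cite[Theorem 1]{HH} shows that $n=p$ is already enough, so \eqref{eq:old} is not always optimal. (Simon \cite{Sim} treats a different product problem, with disjoint faces in every factor.)

\smallskip

In this note we determine the optimal value for all $d$ and $m$ and all prime powers $p$. We also allow the sides of the array to be different.

\subsection{Main result}
For $\bn=(n_1,\dots,n_m)$, let $\Delta(\bn)$ be the simplex on the vertex set $[n_1]\times\cdots\times[n_m]$. For $A\subset[n_i]$, let $\face{i}{A}$ be the face spanned by the vertices whose $i$th coordinate lies in $A$. Given a map $f$ on $\Delta(\bn)$, a \emph{Tverberg $p$-partition in direction $i$} is a partition $A_1\cup\cdots\cup A_p=[n_i]$ into nonempty parts such that
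\[
f\big(\face{i}{A_1}\big)\cap\cdots\cap f\big(\face{i}{A_p}\big)\neq\emptyset .
\]

\begin{theorem}\label{t:main}
Let $d,m\geq1$, let $p\geq 2$ be a prime power, and let $n_1,\dots,n_m\geq p$. Every continuous map $f:\Delta(\bn)\to\R^d$ has a Tverberg $p$-partition in some direction if and only if
\begin{equation}\label{eq:main}
d<\max\left\{\ \sum_{i=1}^m\Big\lfloor\frac{n_i}{p}\Big\rfloor,\ \ \sum_{i=1}^m\frac{n_i-p+1}{p-1}\ \right\}.
\end{equation}
The ``only if'' part holds for every integer $p\geq2$.
\end{theorem}

Let $N(d,m,p)$ be the least $n$ such that every continuous map $\Delta(n,\dots,n)\to\R^d$, with $m$ equal sides, has a Tverberg $p$-partition in some direction. Solving \eqref{eq:main} for $n$ gives the following.

\begin{corollary}\label{cor:N}
For all $d,m\geq 1$ and every prime power $p\geq2$,
\[
N(d,m,p)=\min\left\{\Big(\Big\lfloor\frac dm\Big\rfloor+1\Big)p,\ \ \Big\lceil \Big(\frac dm+1\Big)(p-1)+\frac1m\Big\rceil\right\}.
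\]
\end{corollary}

If $d=km+e$ with $0\leq e<m$, this reads
\[
N(d,m,p)=(k+1)(p-1)+1+\min\Big\{k,\ \Big\lfloor \frac{e(p-1)}{m}\Big\rfloor\Big\}.
\]
Thus \eqref{eq:old} is optimal exactly when $e(p-1)<(k+1)m$. If $m$ does not divide $d$, then \eqref{eq:old} exceeds the true value by an amount that grows linearly with $p$.

The first sum in \eqref{eq:main} comes from a more general statement. Here the target may be any polyhedron, and the number of parts may depend on the direction.

\begin{theorem}\label{t:poly}
Let $Z$ be a finite simplicial complex of dimension at most $d$. Let $a_i\geq1$, $p_i\geq2$, and $n_i\geq a_ip_i$ be integers for $i\in[m]$, with $a_1+\cdots+a_m>d$. Suppose there is a prime $q$ such that $p_i$ is a power of $q$ whenever $a_i\geq3$. Then every continuous map $f:\Delta(\bn)\to Z$ has, for some $i$, a Tverberg $p_i$-partition in direction $i$.
\end{theorem}

Section~\ref{s:poly} contains the proof of Theorem~\ref{t:poly}, and Section~\ref{s:main} that of Theorem~\ref{t:main}.

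\subsection{Remarks}
Two extreme cases of Theorem~\ref{t:poly} were known. The case $a_1=\cdots=a_m=1$ follows from the theorem of Holmsen and Hubard \cite{HH}. For $m=1$ and a prime power number of parts, the result appears in Karasev's paper \cite[Theorem 5.2]{Kar}, where it is derived from work of Volovikov.

Using a construction of Volovikov and Shchepin, Karasev also exhibits a map from $\Delta((a+1)p-1)$ to an $a$-dimensional polyhedron with no Tverberg $p$-partition \cite[Theorem 5.1]{Kar}. Products of these maps show that Theorem~\ref{t:poly} is sharp: its conclusion fails for some polyhedron of dimension $\sum_i\lfloor n_i/p_i\rfloor$.

\smallskip

Our results also apply when $p$ is not a prime power. Theorem~\ref{t:poly} with all $a_i=2$, together with the ``only if'' part of Theorem~\ref{t:main}, gives
\[
N(d,m,p)=2p\qquad\text{for every integer $p$ with }\ \frac{mp}{p-1}\leq d<2m .
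\]
In general, we may replace $p$ by the next prime and then merge parts. By the prime number theorem this gives $N(d,m,p)=(\lfloor d/m\rfloor+1+o(1))\,p$ for fixed $d$ and $m$, as $p\to\infty$ through all integers.

\smallskip

For convex sets we obtain the following.

\begin{corollary}\label{cor:convex}
Let $F_1,\dots,F_m$ be families of convex sets in $\R^d$, each of size $(\lfloor d/m\rfloor+1)p$, such that $C_1\cap\cdots\cap C_m\neq\emptyset$ whenever $C_i\in F_i$ for all $i$. Suppose that $p$ is a prime power, or that $d<2m$ and $p\geq2$ is arbitrary. Then some $F_i$ can be split into $p$ subfamilies whose convex hulls have a common point.
\end{corollary}

\begin{proof}
Index the vertices of $\Delta(\bn)$ by the tuples $(C_1,\dots,C_m)$. Send each vertex to a point of $C_1\cap\cdots\cap C_m$ and extend affinely. The image of $\face{i}{A}$ lies in the convex hull of the members of $F_i$ indexed by $A$. Now apply Theorem~\ref{t:poly} with $a_i=\lfloor d/m\rfloor+1$, taking for $Z$ a $d$-simplex that contains the image.
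\end{proof}

Dobbins, Holmsen, and Lee \cite{DHL} conjectured that, for convex sets, their bound \eqref{eq:old} is valid for every $p$. Corollary~\ref{cor:convex} confirms this when $\frac{mp}{p-1}\leq d<2m$. They also asked for a version with families of different sizes and different numbers of parts, and Theorem~\ref{t:poly} provides one.

\section{Proof of Theorem \ref{t:poly}}\label{s:poly}

\subsection{Notation}
We regard $\Delta(n)$ as the set of probability vectors on $[n]$, and identify its faces with the nonempty subsets of $[n]$. Put
\[
P=P(\bn)=\Delta(n_1)\times\cdots\times\Delta(n_m),
\]
and let $\pface{i}{A}$ be the face of $P$ consisting of the points $x=(x_1,\dots,x_m)$ such that the support of $x_i$ lies in $A$.

Forming the product distribution gives a map $P\to\Delta(\bn)$ that sends $\pface{i}{A}$ into $\face{i}{A}$. Taking marginals gives an affine map $\Delta(\bn)\to P$ that sends $\face{i}{A}$ into $\pface{i}{A}$. So in both theorems we may replace $\Delta(\bn)$ and $\face{i}{A}$ by $P$ and $\pface{i}{A}$, and we do so from now on. A map on $P$ has a Tverberg $p$-partition in direction $i$ exactly when there are $p$ points with the same image whose $i$th components have pairwise disjoint supports.

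Chains and (co)homology have coefficients in the field $\F=\F_q$, and $C(X)$ is the cellular chain complex of $X$. A chain map is \emph{augmented} if it preserves the sum of the coefficients of every $0$-chain. For a chain $c$, we write $\|c\|$ for the union of the closed cells that occur in $c$ with nonzero coefficient.

Finally, the \emph{deleted product} $Y(n,p)\subset\Delta(n)^p$ is the union of the cells $A_1\times\cdots\times A_p$ with $A_1,\dots,A_p$ pairwise disjoint. We use the following fact from \cite{BSS}; see also \cite[Section 3]{DHL}.

\begin{theorem*}[B\'ar\'any--Shlosman--Sz\H{u}cs]
For $n\geq p$, the complex $Y(n,p)$ is nonempty and $(n-p-1)$-connected.
\end{theorem*}

\subsection{Proof outline}
We cover $P$ by subcomplexes $U_1,\dots,U_m$, where on $U_i$ the map $f$ can be replaced by a map to a complex of dimension at most $a_i-1$. As in \cite{HH}, the cover comes from coloring a barycentric subdivision of the target.

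We then show that one of the projections $U_i\to\Delta(n_i)$ has a section on the level of chains. This step begins with the Lusternik--Schnirelmann cup product argument, familiar from proofs of Lebesgue-type covering theorems \cite{Kar2}.

The result is a chain map from a single simplex to a complex of small dimension, and we finish with a version of \cite[Theorem 5.2]{Kar} for chain maps. For earlier use of chain maps in place of continuous maps in such problems, see \cite{GPPTW}.

\subsection{Proof}
We start with the existence of a section.

\begin{lemma}\label{l:section}
Let $n_1,\dots,n_m\geq2$, and let $U_1,\dots,U_m$ be subcomplexes of a triangulation of $P$ which cover $P$. Then for some $i$ there is an augmented chain map $\varphi:C(\Delta(n_i))\to C(U_i)$ such that $\|\varphi(A)\|\subset\pface{i}{A}$ for every face $A$ of $\Delta(n_i)$.
\end{lemma}

\begin{proof}
Let $D_i=\{x\in P: x_i\in\partial\Delta(n_i)\}$, and let $\mu_i\in H^{n_i-1}(P,D_i)$ be the pullback of a generator of $H^{n_i-1}(\Delta(n_i),\partial\Delta(n_i))$. By the K\"unneth formula, the product $\mu_1\cdots\mu_m$ is nonzero in $H^*(P,\partial P)$. If every $\mu_i$ restricted to zero in $H^*(U_i\cup D_i,D_i)$, then every $\mu_i$ would lift to $H^*(P,U_i\cup D_i)$, and the product would come from $H^*(P,P)=0$.

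So some $\mu_i$ has nonzero restriction. Fix this $i$, and write $n$, $U$, $D$ for $n_i$, $U_i$, $D_i$. Since $\F$ is a field, there is a chain $z\in C_{n-1}(U)$ with $\partial z\in C(D)$ whose class in $H_{n-1}(P,D)$ is nonzero.

Put $\varphi([n])=z$. We define $\varphi$ on the other faces by downward induction. Let $l\geq1$, and suppose that $\varphi$ is defined on the faces of dimension at least $l$, that $\|\varphi(A)\|\subset\pface{i}{A}$ for these faces, and that $\partial\varphi(A)=\varphi(\partial A)$ when $\dim A>l$.

For an oriented $(l-1)$-simplex $\tau$ of $U$, let $S_\tau$ be the smallest set $A$ with $\tau\subset\pface{i}{A}$. Let $L_\tau$ be the subcomplex of $\Delta(n)$ formed by the faces that do not contain $S_\tau$. For an $l$-face $A$, let $\alpha_\tau(A)$ be the coefficient of $\tau$ in $\partial\varphi(A)$. The cochain $\alpha_\tau$ vanishes on $L_\tau$. It is a cocycle, because $\partial\varphi(\partial A')=\partial\partial\varphi(A')=0$ for every $(l+1)$-face $A'$.

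We claim that $\alpha_\tau=\delta\beta_\tau$ for an $(l-1)$-cochain $\beta_\tau$ that vanishes on $L_\tau$. If $S_\tau\neq[n]$, then $L_\tau$ is a cone with apex any vertex outside $S_\tau$, so $H^*(\Delta(n),L_\tau)=0$ and the claim follows. If $S_\tau=[n]$, then $\alpha_\tau=0$ and we take $\beta_\tau=0$. Indeed, for $l<n-1$ all $l$-faces lie in $L_\tau$, and for $l=n-1$ we have $\partial z\in C(D)$ while $\tau\not\subset D$.

For an $(l-1)$-face $B$, set $\varphi(B)=\sum_\tau\beta_\tau(B)\,\tau$. Then $\|\varphi(B)\|\subset\pface{i}{B}$, and $\varphi(\partial A)=\partial\varphi(A)$ for every $l$-face $A$. This completes the induction.

Since $\varphi$ is a chain map, the $0$-chains $\varphi(\{j\})$ all have the same coefficient sum $\kappa$. Suppose $\kappa=0$. The faces $\pface{i}{A}$ are acyclic, so by upward induction we find chains $h(A)$ in $\pface{i}{A}$ with $\varphi(A)=\partial h(A)+h(\partial A)$. For $A=[n]$ this says that $z$ is zero in $H_{n-1}(P,D)$, a contradiction. Hence $\kappa\neq0$, and $\kappa^{-1}\varphi$ is the required map.
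\end{proof}

Next we prove a Tverberg theorem for chain maps.

\begin{lemma}\label{l:chain}
Let $L$ be a finite simplicial complex of dimension at most $a-1$, let $p\geq2$, and let $n\geq ap$. Suppose that $p$ is a power of $q$ or that $a\leq2$. For every augmented chain map $\varphi:C(\Delta(n))\to C(L)$ there are pairwise disjoint faces $A_1,\dots,A_p$ such that $\|\varphi(A_1)\|\cap\cdots\cap\|\varphi(A_p)\|\neq\emptyset$.
\end{lemma}

\begin{proof}
Suppose first that $p=q^r$, and assume that there are no such faces. Identify $[p]$ with $G=(\mathbb{Z}_q)^r$, so that $G$ acts on $p$-fold products by permuting the factors transitively. Let $Q\subset L^p$ be the $G$-invariant subcomplex formed by the cells $\tau_1\times\cdots\times\tau_p$ with $\tau_1\cap\cdots\cap\tau_p=\emptyset$. By our assumption, the equivariant chain map
\[
\varphi^{\otimes p}:C(\Delta(n)^p)\to C(L^p)
\]
sends $C(Y(n,p))$ into $C(Q)$.

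Let $E$ be a free resolution of $\F$ over the group algebra $\F G$. Since $Y(n,p)$ is $(n-p-1)$-connected and $\Delta(n)^p$ is contractible, we can construct, degree by degree, an augmented equivariant chain map $\psi:E\to C(\Delta(n)^p)$ with $\psi(E_j)\subset C_j(Y(n,p))$ for all $j\leq n-p$. For $j>n-p\geq(a-1)p$ we have $C_j(L^p)=0$. Therefore $\varphi^{\otimes p}\psi$ takes values in $C(Q)$ in \emph{every} degree, and we have an augmented equivariant chain map
\begin{equation}\label{eq:EQ}
E\to C(Q).
\end{equation}

This is ruled out by the usual localization argument, which we recall (see \cite{Br} for background). For a nonnegatively graded chain complex $C$ of $\F G$-modules, let $H_G^*(C)$ be the cohomology of $\mathrm{Hom}_G(E\otimes C,\F)$. It is a module over $H^*(G)=H_G^*(\F)$, naturally in $C$. Let $\omega\in H^*(G)$ be the product of the Bocksteins of all nonzero homomorphisms $G\to\F$. The factors are nonzero elements of a polynomial subalgebra, so $\omega$ is not nilpotent. Every proper subgroup lies in the kernel of one of these homomorphisms, so $\omega$ restricts to zero on it.

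A cell of $L^p$ stabilized by all of $G$ has the form $\tau\times\cdots\times\tau$, so it is not in $Q$. Hence each $C_j(Q)$ is a direct sum of modules induced from proper subgroups, and by Shapiro's lemma $\omega$ annihilates $H^*_G(C_j(Q))$. Filtering $C(Q)$ by degree, we see that $\omega^{\dim Q+1}$ annihilates $H_G^*(C(Q))$. On the other hand, the composition of \eqref{eq:EQ} with the augmentation $C(Q)\to\F$ is a quasi-isomorphism. So the module map $H^*(G)\to H_G^*(C(Q))$ is injective. This gives $\omega^{\dim Q+1}=0$, a contradiction.

\smallskip

Now let $p$ be arbitrary. If $a=1$, then $\varphi$ vanishes on edges, so the chains $\varphi(\{j\})$ are all equal and nonzero, and any $p$ vertices will do.

Let $a=2$. We may assume $n=2p$. Put $b_1=0$, and for $j>1$ let $b_j$ be the image under $\varphi$ of the edge from $1$ to $j$. Then $\varphi(\{j\})=\varphi(\{1\})+\partial b_j$. Since $\varphi$ vanishes on triangles, we also have $\varphi(\{j,l\})=\pm(b_l-b_j)$.

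For a vertex $v$ of $L$, call $j,l\in[2p]$ \emph{equivalent at $v$} if $b_j$ and $b_l$ agree on all edges incident to $v$. If $j$ and $l$ are not equivalent at $v$, then $v\in\|\varphi(\{j,l\})\|$. Suppose that at some $v$ all classes have size at most $p$. List the elements class by class, and pair the $k$th element with the $(k+p)$th. These $p$ pairs are the required faces.

Otherwise there is, at every $v$, a class $M_v$ with more than $p$ elements. Any two of these classes intersect. So there is a $1$-chain $b$ which, for every $v$ and every $j\in M_v$, agrees with $b_j$ on the edges incident to $v$. The $0$-chain $\varphi(\{1\})+\partial b$ has coefficient sum $1$, so it has a nonzero coefficient at some vertex $v$. For $j\in M_v$, the chain $\varphi(\{j\})$ has the same coefficient at $v$. Thus any $p$ elements of $M_v$ are the required faces.
\end{proof}

To prove Theorem~\ref{t:poly}, suppose that $f:P\to Z$ has no Tverberg $p_i$-partition in direction $i$, for any $i$. By compactness, the same is true of every map uniformly close to $f$. By simplicial approximation, we may therefore assume that $Z$ is a barycentric subdivision and that $f$ is simplicial with respect to a triangulation $K$ of $P$.

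The vertices of $Z$ can be colored with $d+1$ colors so that adjacent vertices get different colors. Split the colors into $m$ groups, the $i$th of size at most $a_i$. Let $Z_i$ be the subcomplex of $Z$ induced by the vertices whose colors lie in the $i$th group. Then $\dim Z_i\leq a_i-1$.

The vertices of the barycentric subdivision $\bary{K}$ are the simplices of $K$. Let $U_i$ be the subcomplex of $\bary{K}$ induced by those simplices $\tau$ of $K$ that have a vertex in $f^{-1}(Z_i)$. Choose such a vertex $v_i(\tau)$ for each of them. A flag $\tau_0\subset\cdots\subset\tau_l$ lies in $U_i$ as soon as $\tau_0$ does, so the $U_i$ cover $P$.

For a flag in $U_i$, the vertices $f(v_i(\tau_0)),\dots,f(v_i(\tau_l))$ span a face of $f(\tau_l)$. Hence $\tau\mapsto f(v_i(\tau))$ defines a simplicial map $g_i:U_i\to Z_i$, and
\[
g_i\big(U_i\cap\pface{i}{A}\big)\subset f\big(\pface{i}{A}\big)\qquad\text{for all } A\subset[n_i].
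\]
Take $i$ and $\varphi$ from Lemma~\ref{l:section}, and apply Lemma~\ref{l:chain} to the augmented chain map $(g_i)_\#\varphi:C(\Delta(n_i))\to C(Z_i)$. We get $p_i$ pairwise disjoint nonempty sets $A_k\subset[n_i]$ for which the images $f(\pface{i}{A_k})$ have a common point. Adding the unused elements to $A_1$ gives a Tverberg $p_i$-partition in direction $i$, a contradiction. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{Proof outline}
If $d$ is less than the first sum in \eqref{eq:main}, we apply Theorem~\ref{t:poly} with $a_i=\lfloor n_i/p\rfloor$, taking for $Z$ a $d$-simplex that contains the image of $f$. The second sum is the bound of \cite{HMMZ} with unequal sides. We prove it below using their test map strategy, on a smaller configuration space.

The main task is the converse. Call a continuous map on $P$ \emph{$p$-free} if it has no Tverberg $p$-partition in any direction. We reduce to a family of basic cases and construct $p$-free maps for these by hand.

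\subsection{Proof}
For the second sum we need the following result from \cite{Vol}.

\begin{theorem*}[Volovikov]
Let $q$ be a prime, and let $G=(\mathbb{Z}_q)^r$ act without fixed points on an $l$-connected finite complex $X$ and on the sphere $S^l$. Then there is no $G$-map $X\to S^l$.
\end{theorem*}

\begin{lemma}\label{l:join}
If $p=q^r$, all $n_i\geq p$, and $\sum_i(n_i-p+1)>d(p-1)$, then there is no $p$-free map $P\to\R^d$.
\end{lemma}

\begin{proof}
The group $G=(\mathbb{Z}_q)^r$ acts freely on $X=Y(n_1,p)*\cdots*Y(n_m,p)$. By the connectivity of joins \cite[Proposition 4.4.3]{Mat}, $X$ is $\big(\sum_i(n_i-p+1)-2\big)$-connected, and hence $(d(p-1)-1)$-connected.

Fix points $o_i\in\Delta(n_i)$. To a point $t_1y_1\oplus\cdots\oplus t_my_m$ of $X$, where $y_i=(y_i^1,\dots,y_i^p)$, assign the points $x^1,\dots,x^p\in P$ given by
\[
x_i^k=s_iy_i^k+(1-s_i)o_i,\qquad s_i=t_i/\max_j t_j .
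\]
This assignment is continuous and equivariant. For some $i$ we have $s_i=1$, and then $x_i^1,\dots,x_i^p$ have pairwise disjoint supports. So if $f$ is $p$-free, then $(f(x^1),\dots,f(x^p))$ never lies on the diagonal of $(\R^d)^p$. Project to the orthogonal complement of the diagonal and normalize. This gives a $G$-map from $X$ to the fixed point free sphere $S^{d(p-1)-1}$, contrary to Volovikov's theorem.
\end{proof}

This proves the ``if'' part. For the rest of the section, $p\geq2$ is any integer. The next lemma adapts the standard way of raising the dimension of a map without Tverberg partitions (see \cite{dL}).

\begin{lemma}\label{l:raise}
Let $\tilde\bn$ be obtained from $\bn$ by adding $p-1$ to one entry. If there is a $p$-free map $f:P(\bn)\to\R^d$, then there is a $p$-free map $\tilde f:P(\tilde\bn)\to\R^{d+1}$. If $f$ is affine, so is $\tilde f$.
\end{lemma}

\begin{proof}
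Say the first entry is increased. Let $\rho:P(\tilde\bn)\to P(\bn)$ be the affine retraction that sends the $p-1$ new vertices of the first factor to the vertex $1$ and leaves the other factors unchanged. Let $\nu(x)$ be the total weight of $x_1$ on the new vertices, and put $\tilde f=(f\circ\rho,\nu)$.

Suppose $x^1,\dots,x^p$ have the same image under $\tilde f$, and their $i$th components have pairwise disjoint supports. If $i\neq1$, then $\rho$ does not change these components. If $i=1$, then one of the $p$ supports contains no new vertex. So $\nu$ vanishes at one of the points, hence at all of them, and $\rho$ fixes them all. In both cases the points $\rho(x^k)$ give a Tverberg $p$-partition for $f$ in direction $i$, a contradiction.
\end{proof}

We turn to the basic cases. The functions $w_{i,B}$ below are rescaled coordinates of the barycentric subdivision, and they encode the collapse used in \cite[Theorem 5.1]{Kar}. The new point is that one additional coordinate in the target can serve $p-1$ dimensions of these collapses at once, even if they come from different factors.

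\begin{lemma}\label{l:core}
Let $s\geq0$ and $t_1,\dots,t_m\geq2-p$ be integers with $\sum_it_i\leq s(p-1)$. Define
\[
a_i'=\begin{cases}t_i&\text{if }t_i\geq0,\\ 1&\text{if }t_i<0,\end{cases}
\qquad n_i'=(a_i'+1)(p-1)+t_i,\qquad d'=s+\sum_{i=1}^m a_i' .
\]
Then there is a $p$-free map $P(\bn')\to\R^{d'}$.
\end{lemma}

\begin{proof}
Choose real numbers $c_{i,B}$, for $i\in[m]$ and $B\subset[n_i']$, that are algebraically independent over $\mathbb{Q}$. Write $\mathbf 1$ for the all-ones vector. We need the following observation.

\smallskip

$(*)$ \emph{Let $2\leq l\leq p$ and $e\leq l-2$, and let $v,v_1,\dots,v_e\in\R^l$ have entries among the $c_{i,B}$. If the entries of $v$ are distinct and do not occur in $v_1,\dots,v_e$, then $v$ is not in the span of $\mathbf 1,v_1,\dots,v_e$.}

\smallskip

Indeed, this span lies in a linear hyperplane defined over the field generated by the entries of $v_1,\dots,v_e$, and the entries of $v$ are linearly independent over that field. There are only finitely many instances of $(*)$, so there is a $\delta>0$ such that the distance from $v$ to the span is always at least $\delta$. Fix $\varepsilon>0$ such that
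\begin{equation}\label{eq:eps}
\varepsilon\sqrt p\,\max_{i,B}|c_{i,B}|<\delta/t_j^2\qquad\text{for every $j$ with } t_j>0 .
\end{equation}

Let $\Lambda=\{(i,r): i\in[m],\ 1\leq r\leq t_i\}$. For $\lambda=(i,r)\in\Lambda$ and a set $B\subset[n_i']$ of size $r$ (note that $r<n_i'$), define continuous functions on $P(\bn')$ by
\begin{gather*}
w_{i,B}(x)=\max\Big\{0,\ \min_{j\in B}x_{i,j}-\max_{j\notin B}x_{i,j}\Big\},\\
u_\lambda=\sum_{|B|=r}w_{i,B},\qquad h_\lambda=\sum_{|B|=r}c_{i,B}\,w_{i,B}.
\end{gather*}
Thus $u_\lambda(x)$ is the difference between the $r$th and the $(r+1)$st largest entries of $x_i$. If $u_\lambda(x)=0$, then $h_\lambda(x)=0$. If $u_\lambda(x)>0$, then the positions of the $r$ largest entries form a well-defined set $B_\lambda(x)$. This set is contained in the support of $x_i$, and $h_\lambda(x)=u_\lambda(x)\,c_{i,B_\lambda(x)}$. For each $i$ with $t_i<0$ we also define
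\[
\ell_i(x)=\sum_{j=1}^{n_i'} c_{i,\{j\}}\,x_{i,j}.
\]

By hypothesis, $|\Lambda|\leq s(p-1)+\sum_{t_i<0}|t_i|$. So we can split $\Lambda$ into disjoint, possibly empty, blocks as follows: there are $s$ blocks $I_1,\dots,I_s$ of size at most $p-1$, and for each $i$ with $t_i<0$ there is one block $J_i$ of size at most $|t_i|\leq p-2$. Let $f$ be the map with the $d'$ coordinates
\[
u_\lambda\quad(\lambda\in\Lambda),\qquad
\sum_{\lambda\in I_j}h_\lambda\quad(1\leq j\leq s),\qquad
\varepsilon\ell_i+\sum_{\lambda\in J_i}h_\lambda\quad(t_i<0).
\]

Suppose $x^1,\dots,x^p$ have the same image under $f$, and their $i$th components have pairwise disjoint supports. Each $u_\lambda$ takes a single value on these points, which we again call $u_\lambda$. For $\lambda=(j,r)$ with $u_\lambda>0$, put
\[
v_\lambda=\big(c_{j,B_\lambda(x^1)},\dots,c_{j,B_\lambda(x^p)}\big)\in\R^p .
\]
The values of $h_\lambda$ at $x^1,\dots,x^p$ then form the vector $u_\lambda v_\lambda$. For different $\lambda$, the vectors $v_\lambda$ have no entry in common. In the sums below we omit the terms with $u_\lambda=0$.

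\smallskip

\emph{Case 1: $t_i\geq0$.} Here $n_i'=(t_i+1)p-1$, so one of the supports has at most $t_i$ elements. In particular $t_i>0$. At the corresponding point, $u_{(i,1)}+\cdots+u_{(i,t_i)}$ equals the largest entry of the $i$th component, which is at least $1/t_i$. Hence $u_\lambda\geq1/t_i^2$ for some $\lambda=(i,r)$. The sets $B_\lambda(x^k)$ are nonempty and pairwise disjoint, so the entries of $v_\lambda$ are distinct.

Let $I$ be the block containing $\lambda$. The coordinate of $f$ belonging to $I$ takes the same value at all $x^k$, so
\[
u_\lambda v_\lambda+\sum_{\lambda'\in I\setminus\{\lambda\}}u_{\lambda'}v_{\lambda'}+\xi\in\R\mathbf 1 ,
\]
where $\xi$ is either zero or the vector of values of some $\varepsilon\ell_j$. The sum has at most $p-2$ terms, so $(*)$ gives $|\xi|\geq u_\lambda\delta\geq\delta/t_i^2$ for the Euclidean norm of $\xi$. This contradicts \eqref{eq:eps}.

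\smallskip

\emph{Case 2: $t_i<0$.} Here $n_i'=2p-2-|t_i|$, so at least $l=|t_i|+2$ of the supports are singletons. Keep only $l$ points $x^k$ with singleton supports, and let $\bar v_\lambda\in\R^l$ be the corresponding restriction of $v_\lambda$. The values of $\ell_i$ at these points form a vector $v$ with distinct entries of the form $c_{i,\{j\}}$. None of these entries occurs in any $\bar v_\lambda$, because $\Lambda$ contains no pair $(i,r)$. The coordinate of $f$ belonging to $J_i$ gives
\[
\varepsilon v+\sum_{\lambda\in J_i}u_\lambda\bar v_\lambda\in\R\mathbf 1 .
\]
Since $|J_i|\leq l-2$, this contradicts $(*)$.
\end{proof}

To finish the proof of Theorem~\ref{t:main}, suppose that \eqref{eq:main} fails. Put
\[
a_i=\lfloor n_i/p\rfloor,\qquad t_i=n_i-(a_i+1)(p-1),\qquad s=d-\sum_{i=1}^m a_i .
\]
From $a_i\geq1$ and $a_ip\leq n_i\leq a_ip+p-1$ we get $2-p\leq t_i\leq a_i$. Moreover,
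\[
\frac{n_i-p+1}{p-1}=a_i+\frac{t_i}{p-1},
\]
so the failure of \eqref{eq:main} means precisely that $s\geq0$ and $\sum_it_i\leq s(p-1)$. Lemma~\ref{l:core} gives a $p$-free map $P(\bn')\to\R^{d'}$, and we have
\[
a_i'\leq a_i,\qquad n_i=n_i'+(a_i-a_i')(p-1),\qquad d=d'+\sum_{i=1}^m(a_i-a_i').
\]
For each $i$, apply Lemma~\ref{l:raise} $a_i-a_i'$ times to the $i$th entry. The result is a $p$-free map $P(\bn)\to\R^d$. \qed

\section{Final remarks}

The maps in Lemma~\ref{l:core} are piecewise linear, and we do not know whether Corollary~\ref{cor:N} is always sharp for affine maps. It is sharp for $m=2$ and $d=3$. To see this, let $p\geq3$. Choose $\alpha:[2p-1]\to[3]$ with all fibers of size at most $p-1$, and a surjection $\beta:[p]\to[3]$. Map $P(2p-1,p)$ to the plane spanned affinely by the unit vectors $e_1,e_2,e_3$ by
\[
x\mapsto\frac35\sum_jx_{1,j}\,e_{\alpha(j)}+\frac25\sum_jx_{2,j}\,e_{\beta(j)} .
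\]
A Tverberg $p$-partition in direction $1$ would have a singleton part $\{j\}$. The common point would then have coordinate $\alpha(j)$ at least $3/5$, so all $p$ parts would meet $\alpha^{-1}(\alpha(j))$, which is impossible. In direction $2$ all parts are singletons, so all three coordinates of the common point would be at least $2/5$, which is also impossible. Lemma~\ref{l:raise} now gives an affine $p$-free map $P(2p-1,2p-1)\to\R^3$. Hence, for two families of convex sets in $\R^3$, the size $2p$ in Corollary~\ref{cor:convex} is optimal for every integer $p\geq3$.

\smallskip

Unlike the first sum in \eqref{eq:main}, the second does not extend in the obvious way to arbitrary numbers of parts $p_i$. The same reasoning shows that the map $P(d+1,d+1)\to\Delta(d+1)$ given by $x\mapsto\frac35x_1+\frac25x_2$ has no Tverberg $2$-partition in direction $1$ and no Tverberg $3$-partition in direction $2$. Yet here $\sum_i\frac{n_i-p_i+1}{p_i-1}=d+\frac{d-1}{2}$, which exceeds $d$ for $d\geq2$.

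\smallskip

When $p$ is not a prime power, the ``if'' part of Theorem~\ref{t:main} can fail already for $m=1$ \cite{F}. In that case we have determined $N(d,m,p)$ only asymptotically and in the range stated in the introduction. The conjecture of Dobbins, Holmsen, and Lee for convex sets also remains open in general.

\begin{thebibliography}{99}

\bibitem{BSS} I.~B\'ar\'any, S.~B.~Shlosman, and A.~Sz\H{u}cs, On a topological generalization of a theorem of Tverberg, \emph{J. London Math. Soc.} 23 (1981), 158--164.

\bibitem{Br} K.~S.~Brown, \emph{Cohomology of Groups}, Springer, 1982.

\bibitem{DHL} M.~G.~Dobbins, A.~F.~Holmsen, and D.~Lee, Colorful intersections and Tverberg partitions, arXiv:2403.14909.

\bibitem{F} F.~Frick, Counterexamples to the topological Tverberg conjecture, \emph{Oberwolfach Reports} 12 (2015), arXiv:1502.00947.

\bibitem{GPPTW} X.~Goaoc, P.~Pat\'ak, Z.~Pat\'akov\'a, M.~Tancer, and U.~Wagner, Bounding Helly numbers via Betti numbers, in \emph{A Journey Through Discrete Mathematics}, Springer, 2017.

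\bibitem{HH} A.~F.~Holmsen and A.~Hubard, Overlap-Helly theorems, arXiv:2609.10023.

\bibitem{HMMZ} A.~F.~Holmsen, G.~McCourt, D.~McGinnis, and S.~Zerbib, A topological product Tverberg theorem, arXiv:2412.16055.

\bibitem{Kar} R.~N.~Karasev, A topological central point theorem, \emph{Topology Appl.} 159 (2012), arXiv:1011.1802.

\bibitem{Kar2} R.~N.~Karasev, Covering dimension using toric varieties, \emph{Topology Appl.} 177 (2014), 59--65.

\bibitem{dL} M.~de~Longueville, Notes on the topological Tverberg theorem, \emph{Discrete Math.} 241 (2001), 207--233.

\bibitem{MW} I.~Mabillard and U.~Wagner, Eliminating higher-multiplicity intersections, I. A Whitney trick for Tverberg-type problems, arXiv:1508.02349.

\bibitem{Mat} J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{Oz} M.~\"Ozaydin, Equivariant maps for the symmetric group, preprint, 1987.

\bibitem{Sim} S.~Simon, Topological Tverberg theorems for products of polytopes, arXiv:2608.02979.

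\bibitem{Tve} H.~Tverberg, A generalization of Radon's theorem, \emph{J. London Math. Soc.} 41 (1966), 123--128.

\bibitem{Vol} A.~Yu.~Volovikov, On a topological generalization of the Tverberg theorem, \emph{Math. Notes} 59 (1996), 324--326.

\end{thebibliography}

\end{document}
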